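\documentclass[runningheads]{llncs}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb}

\newcommand{\T}{\mathcal{T}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\sB}{\mathbb{B}}
\newcommand{\N}{\mathbb{N}}
\newcommand{\No}{\mathbb{N}^{+}}
\newcommand{\bn}{\mathbf{n}}
\newcommand{\QF}{\mathit{QF}(\Sigma)}
\newcommand{\ax}{\mathit{Ax}}
\newcommand{\wit}{\mathit{wit}}
\newcommand{\vars}{\mathit{vars}}
\newcommand{\size}{\mathit{size}}
\newcommand{\Sat}{\mathit{Sat}}
\newcommand{\Unsat}{\mathit{Unsat}}
\newcommand{\dist}{\mathit{distinct}}
\newcommand{\cyc}{\mathit{cycle}}
\newcommand{\MM}{\mathsf{MM}}

\begin{document}

\title{Estimates, shrinking, and strong politeness}
\author{Claude}
\date{Autonomous unpublished manuscript}
\institute{}
\maketitle

\begin{abstract}
Przybocki, Toledo and Zohar showed that a stably infinite, stably finite theory with a computable minimal model function is decidable. They deduced that shininess implies strong politeness, and showed that the converse fails. We strengthen both steps.
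(i)~Decidability already follows if the size of a smallest model can be \emph{estimated}, using a fixed number of guesses of which one is right up to an arbitrary computable error. For recursively axiomatizable or finitely witnessable theories, the guessing algorithms need not always terminate.
(ii)~We weaken shininess to a condition that is necessary and sufficient for strong politeness, with no decidability assumption.
Over finite one-sorted signatures, we also determine exactly which smooth theories have a polynomial-time strong witness.
\end{abstract}

\section{Introduction}

The Nelson--Oppen method~\cite{NO} combines decision procedures for two stably infinite theories. Two later methods accept an arbitrary decidable theory on one side, and ask more of the other. Tinelli and Zarba~\cite{TZ} ask for \emph{shininess}, which includes an algorithm for the sizes of minimal models. Ranise, Ringeissen and Zarba~\cite{RRZ}, as corrected by Jovanovi\'c and Barrett~\cite{JB}, ask for \emph{strong politeness}, which includes an algorithm for formulas called witnesses.

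Casal and Rasga~\cite{CR13,CR18} showed that the two properties agree on decidable theories. In 2025, Przybocki, Toledo and Zohar~\cite{PTZ} considered arbitrary theories. They proved that shininess implies decidability, hence strong politeness, and they found strongly polite theories that are not shiny. Subsequent work characterized the one-sorted shiny theories by their combinability~\cite{POPL}, placed them in a finite lattice of properties~\cite{closure}, and generalized the shiny method~\cite{twogen}. Those papers work with decidable theories from the outset. To our knowledge, the implications of~\cite{PTZ} have not been improved.

In this paper we improve both of them. The decidability proof in~\cite{PTZ} uses an algorithm that always terminates and returns one exact answer. We allow any fixed number of answers, of which only one has to be correct, and only up to a computable error. We also remove the termination requirement, which~\cite{PTZ} identifies as essential to its argument, for all theories that are recursively axiomatizable or finitely witnessable. It follows that in \emph{every} strongly polite theory that is not shiny, minimal models cannot even be estimated.

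We then turn the implication from shininess to strong politeness into an equivalence. A shiny theory computes the sizes of small models from a formula alone. We show that strong politeness is what results when the computation may also inspect a model of the formula. Over finite one-sorted signatures this takes a concrete form: a polite theory is strongly polite exactly when an algorithm can tell its finite models from the other finite substructures of its models. With NP in place of computability, and a polynomial bound on minimal models, the same criterion characterizes polynomial-time strong witnesses.

Table~\ref{tab:summary} lists the results. Section~\ref{sec:dec} treats decidability, and Section~\ref{sec:sp} treats strong politeness. Section~\ref{sec:limits} gives examples that delimit the theorems, and Section~\ref{sec:conclusion} states two open problems. The longer proofs are in the appendix.

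\begin{table}[t]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{|p{2.7cm}|p{3.7cm}|p{4.9cm}|}\hline
Conclusion & Previously & This paper\\\hline
Decidability & From exact minimal sizes~\cite{PTZ} & From $k$ approximate guesses (Theorem~\ref{thm:main})\\\hline
Strong politeness & From shininess, which is not necessary~\cite{PTZ} & A necessary and sufficient condition (Theorem~\ref{thm:shrink})\\\hline
Strong politeness of a polite theory & Sufficient conditions, for decidable theories~\cite{CR13} & Exact criteria over finite one-sorted signatures, also for polynomial time (Theorem~\ref{thm:sep})\\\hline
\end{tabular}
\vspace{2mm}
\caption{Earlier results and their improvements.}
\label{tab:summary}
\end{table}

\section{Preliminaries}

We write $\No=\N\setminus\{0\}$ and $[n]=\{1,\ldots,n\}$, and abbreviate ``computably enumerable'' to c.e.

\subsection{Many-sorted logic}

Signatures $\Sigma$ are many-sorted, countable and effectively presented, with countably infinitely many variables of each sort. Throughout, $S$ is a finite non-empty set of sorts. The set of quantifier-free formulas is $\QF$, and $|\varphi|$ is the length of the binary encoding of $\varphi$. We write $\vars(\varphi)$, $\vars_\sigma(\varphi)$ and $\vars_S(\varphi)$ for the variables of $\varphi$, those of sort $\sigma$, and those with sort in $S$. The formula $\dist(x_1,\ldots,x_n)$ is $\bigwedge_{i<j}x_i\neq x_j$. For variables of sort $\sigma$, its existential closure is $\psi^\sigma_{\geq n}$.

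An \emph{interpretation} $\A$ is a structure, with non-empty domains $\sigma^\A$, together with values for all variables. Its \emph{size} is the tuple $\size(\A)=(|\sigma^\A|)_{\sigma\in S}$. Tuples are compared coordinatewise.

A \emph{theory} $\T$ is given by a set of sentences $\ax(\T)$, and is \emph{recursively axiomatizable} if this set can be chosen c.e. A \emph{$\T$-model of $\varphi$} is an interpretation satisfying $\ax(\T)$ and $\varphi$. The set of $\varphi\in\QF$ that have a $\T$-model is $\Sat(\T)$, and its complement in $\QF$ is $\Unsat(\T)$. We call $\T$ \emph{decidable} if $\Sat(\T)$ is. We use the compactness, completeness and downward L\"owenheim--Skolem theorems freely.

Let $V$ be a finite set of variables with sorts in $S$. An \emph{arrangement} $\delta$ of $V$ is the conjunction of all equalities and disequalities describing some sort-respecting equivalence relation on $V$. The tuple $\#\delta\in\N^S$ counts its classes in each sort.

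\subsection{Theory combination properties}

All properties are with respect to $S$, and $\varphi$ ranges over $\QF$. A theory $\T$ is:
\begin{itemize}
\item \emph{stably infinite} if each $\varphi\in\Sat(\T)$ has a $\T$-model in which all sorts of $S$ are infinite;
\item \emph{smooth} if, whenever $\A$ is a $\T$-model of $\varphi$, every tuple of cardinals above $\size(\A)$ is the size of a $\T$-model of $\varphi$;
\item \emph{stably finite} if, whenever $\A$ is a $\T$-model of $\varphi$, some $\bn\in(\No)^S$ with $\bn\leq\size(\A)$ is the size of a $\T$-model of $\varphi$.
\end{itemize}

A \emph{strong witness} is a computable map $\wit:\QF\to\QF$ such that:
\begin{description}
\item[(W1)] $\varphi$ and $\exists\bar y.\,\wit(\varphi)$ have the same $\T$-models, where $\bar y$ lists the variables in $\vars(\wit(\varphi))\setminus\vars(\varphi)$;
\item[(W2)] for every arrangement $\delta$, if $\wit(\varphi)\wedge\delta$ has a $\T$-model, then it has one, $\A$, with $\sigma^\A=\vars_\sigma(\wit(\varphi)\wedge\delta)^\A$ for all $\sigma\in S$.
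\end{description}
A \emph{witness} need only satisfy (W2) for the empty arrangement. A theory with a witness is \emph{finitely witnessable}. A smooth theory with a (strong) witness is \emph{(strongly) polite}.

The \emph{minimal model function} sends $\varphi\in\Sat(\T)$ to the finite set $\MM(\varphi)$ of minimal sizes of its $\T$-models. As in~\cite{PTZ}, it is \emph{computable} if some algorithm halts on all of $\QF$ and returns $\MM(\varphi)$ on $\Sat(\T)$. A theory is \emph{shiny} if it is smooth and stably finite and $\MM$ is computable. If the algorithm is allowed to diverge on $\Unsat(\T)$, we say \emph{partially shiny}.

\subsection{The cardinality theorem}

We need one substantial result from computability theory.

\begin{theorem}[Kummer~\cite{Kummer}]\label{thm:kummer}
Let $A$ be a set of strings and $N\geq1$. Suppose that an algorithm, given distinct strings $x_1,\ldots,x_N$, enumerates a proper subset of $\{0,\ldots,N\}$ that contains $|A\cap\{x_1,\ldots,x_N\}|$. Then $A$ is decidable.
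\end{theorem}

\section{Estimating minimal models is enough for decidability}\label{sec:dec}

Our starting point is the following pair of results.

\begin{theorem}[\cite{CR18}]\label{thm:CR}
Let $\T$ be decidable. Then $\T$ is shiny if and only if it is strongly polite.
\end{theorem}

\begin{theorem}[{\cite[Section~3]{PTZ}}]\label{thm:PTZ}
Stable infiniteness, stable finiteness and computability of $\MM$ together imply decidability. Consequently, every shiny theory is strongly polite.
\end{theorem}

The first assertion is stated in~\cite{PTZ} for any non-empty set of sorts. It is reduced there at once to a single sort, so we lose nothing by keeping $S$ finite.

We retain only one number from $\MM(\varphi)$. For $\varphi\in\Sat(\T)$, let
\[
\mu(\varphi)=\min\{|\sigma^\A| : \sigma\in S,\ \A\text{ is a $\T$-model of }\varphi\}.
\]

\begin{definition}\label{def:est}
The function $\mu$ is \emph{estimable} if there are partial computable functions $g_1,\ldots,g_k$ from $\QF$ to $\N$, and a total computable $h:\N\to\N$, such that for each $\varphi\in\Sat(\T)$, some $g_i(\varphi)$ is defined and satisfies
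\[
g_i(\varphi)\leq\mu(\varphi)\leq h(g_i(\varphi)).
\]
It is \emph{computably bounded} if there is a total computable $b:\QF\to\N$ with $\mu(\varphi)\leq b(\varphi)$ for all $\varphi\in\Sat(\T)$.
\end{definition}

We are not told which guess is the good one, and the others may be arbitrary or undefined. Two-sided errors are covered as well. Indeed, suppose $h$ is strictly increasing, $g\leq h(\mu)$ and $\mu\leq h(g)$. Then the least $m$ with $h(m)\geq g$ satisfies $m\leq\mu\leq h(h(m))$.

\begin{theorem}\label{thm:main}
Let $\T$ be stably infinite, with $\mu$ estimable. Then $\T$ is decidable, provided that one of the following holds:
\begin{enumerate}
\item[(a)] $\mu$ is computably bounded;
\item[(b)] $\Unsat(\T)$ is c.e.
\end{enumerate}
In particular, $\T$ is decidable if the $g_i$ are total, or $\T$ is finitely witnessable, or $\T$ is recursively axiomatizable.
\end{theorem}

The first assertion of Theorem~\ref{thm:PTZ} follows from the case in which $k=1$, $g_1$ is total and $h$ is the identity. Take $g_1(\varphi)$ to be the least finite entry in the output of the algorithm for $\MM$, or $1$ if there is none.

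The proof is in Appendix~\ref{app:main}. It builds on the test used in~\cite{PTZ}, which asks for the minimal size of $\varphi\vee\dist(x_1,\ldots,x_n)$ for a large $n$. That test is uninformative already for $k=2$, since one guess can be spent on each outcome. We instead form a disjunction of $k+1$ formulas, placed at widely separated sizes. The guesses must miss one of these sizes, which rules out one answer to the question of which formula is the first satisfiable one. The main work is to extract a decision procedure from this information.\footnote{Computing a value up to $k$ candidates is a standard notion in the theory of bounded queries; see~\cite{Kummer}, and~\cite{Kolm} for the case of Kolmogorov complexity. For $k=1$, case~(b) resembles the classical passage from the finite model property to decidability~\cite{Harrop}.}

The strongly polite theories constructed in~\cite{PTZ} have a non-computable $\MM$. Theorem~\ref{thm:main} shows that all such examples fail in a much stronger way.

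\begin{corollary}\label{cor:est}
A theory is shiny if and only if it is strongly polite and $\mu$ is estimable.
\end{corollary}
\begin{proof}
A shiny theory is strongly polite by Theorem~\ref{thm:PTZ}, and we have just seen that its $\mu$ is estimable. Conversely, a strongly polite theory is stably infinite and finitely witnessable. If $\mu$ is estimable, it is decidable by Theorem~\ref{thm:main}, and so shiny by Theorem~\ref{thm:CR}.\qed
\end{proof}

We can also settle what happens under the partial definition of shininess, which is mentioned but not pursued in~\cite{PTZ}.

\begin{corollary}\label{cor:partial}
For a partially shiny theory $\T$, the following are equivalent: $(1)$~$\T$ is shiny; $(2)$~$\T$ is strongly polite; $(3)$~$\T$ is finitely witnessable; $(4)$~$\T$ is decidable; $(5)$~$\Unsat(\T)$ is c.e. In particular, all five hold if $\T$ is recursively axiomatizable.
\end{corollary}
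\begin{proof}
Here $\T$ is stably infinite and $\mu$ is estimable, so Theorem~\ref{thm:main} gives $(3)\Rightarrow(4)$ and $(5)\Rightarrow(4)$. Theorem~\ref{thm:PTZ} gives $(1)\Rightarrow(2)$, while $(2)\Rightarrow(3)$ and $(4)\Rightarrow(5)$ are immediate. For $(4)\Rightarrow(1)$, test satisfiability before running the partial algorithm.\qed
\end{proof}

\section{Strong politeness is an effective form of stable finiteness}\label{sec:sp}

Since strongly polite theories can be undecidable, no argument that passes through decidability can reach all of them. This leads to the following question.
\begin{description}
\item[$(\ast)$] Which weakening of shininess is equivalent to strong politeness?
\end{description}
We give a general answer in Section~\ref{sec:general}, and a more concrete one for finite one-sorted signatures in Section~\ref{sec:finite}.

\subsection{Arbitrary signatures}\label{sec:general}

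Stable finiteness says that any model can be traded for a finite one that is no larger. We consider two ways of making the trade effective.

\begin{definition}
A \emph{shrinking table} for $\T$ is a computable map $L$ that sends each $\varphi\in\QF$ to a finite list of pairs $(\theta,\bn)\in\QF\times(\No)^S$, such that:
\begin{description}
\item[(T1)] if $(\theta,\bn)\in L(\varphi)$ and $\theta\in\Sat(\T)$, then $\varphi$ has a $\T$-model of size $\bn$;
\item[(T2)] for every $\T$-model $\A$ of $\varphi$ there is $(\theta,\bn)\in L(\varphi)$ such that $\bn\leq\size(\A)$ and $\A$ satisfies the existential closure of $\theta$.
\end{description}
\end{definition}

The formula $\theta$ is only evidence that a model of size $\bn$ exists. Unlike a witness, it need not hold in that model.

Call an interpretation \emph{named} if each of its elements is the value of a variable.

\begin{definition}
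$\T$ is \emph{effectively stably finite} if there is an oracle algorithm with the following property. Let $\A$ be a named $\T$-model of $\varphi\in\QF$. On input $\varphi$, with oracle $\{\chi\in\QF:\A\vDash\chi\}$, the algorithm halts and returns some $\bn\in(\No)^S$ with $\bn\leq\size(\A)$ that is the size of a $\T$-model of $\varphi$.
\end{definition}

\begin{theorem}\label{thm:shrink}
A theory is strongly polite if and only if it is smooth and has a shrinking table. A recursively axiomatizable theory is strongly polite if and only if it is smooth and effectively stably finite.
\end{theorem}

The proof is in Appendix~\ref{app:shrink}. The witness it constructs takes its case split over arrangements from Casal and Rasga~\cite{CR13,CR18}, but needs no satisfiability tests.

A shiny theory has the shrinking table consisting of the pairs $(\varphi,\bn)$, for all $\bn\in(\No)^S$ returned on $\varphi$ by the algorithm for $\MM$. So Theorem~\ref{thm:shrink} contains the second assertion of Theorem~\ref{thm:PTZ}. It also gives the following.

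\begin{corollary}\label{cor:cubes}
Let $\T$ be smooth and stably finite. If the restriction of $\MM$ to conjunctions of literals is computable, then $\T$ is strongly polite.
\end{corollary}
\begin{proof}
Let $L(\varphi)$ consist of the pairs $(\gamma,\bn)$, where $\gamma$ is a disjunct of a disjunctive normal form of $\varphi$ and $\bn\in(\No)^S$ is returned on $\gamma$. Then (T1) holds because $\gamma$ implies $\varphi$, and (T2) holds by stable finiteness.\qed
\end{proof}

Such a theory need not be decidable. For example, take one sort, nullary predicates $P_n$, and the axioms $\neg P_n$ for $n$ in an undecidable set. The minimal size of a satisfiable conjunction of literals then depends only on its equalities and disequalities.

\subsection{Finite one-sorted signatures}\label{sec:finite}

In this subsection $\Sigma$ is finite and has one sort. Finite structures are taken to have a domain $[n]$. They are encoded by $n$ in unary, followed by the truth values of all facts $P(i_1,\ldots,i_r)$ and $f(i_1,\ldots,i_r)=j$. The \emph{diagram} $\Delta_\sB(x_1,\ldots,x_n)$ of such a structure $\sB$ is the conjunction of literals saying that $i\mapsto x_i$ is an embedding of $\sB$.

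\begin{definition}
A \emph{separator} for $\T$ is a set $C$ of finite structures such that, for every finite $\sB$ that embeds in a model of $\T$, we have $\sB\in C$ if and only if $\sB$ is itself a model of $\T$.
\end{definition}

\begin{theorem}\label{thm:sep}
Let $\T$ be a smooth theory over a finite one-sorted signature.
\begin{enumerate}
\item $\T$ is strongly polite if and only if $\mu$ is computably bounded and $\T$ has a decidable separator.
\item $\T$ has a strong witness computable in polynomial time if and only if $\mu(\varphi)$ is bounded by a polynomial in $|\varphi|$ and $\T$ has a separator in $\mathrm{NP}$.
\end{enumerate}
\end{theorem}

The proof is in Appendix~\ref{app:sep}. Neither part assumes anything about the decidability or complexity of $\Sat(\T)$. Any witness gives the bound $\mu(\varphi)\leq|\vars(\wit(\varphi))|$. Hence a decidable separator is precisely what a polite theory needs in order to be strongly polite.

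\begin{remark}\label{rem:shiny}
For comparison, a smooth $\T$ is shiny if and only if $\mu$ is computably bounded and the \emph{smallest} separator, the set of finite models, is decidable. These conditions give finite models, and let us compute $\mu$ by a bounded search. Conversely, a shiny theory is decidable by Theorem~\ref{thm:PTZ}, and a structure $\sB$ on $[n]$ is a model exactly when $\Delta_\sB\in\Sat(\T)$ and $\mu(\Delta_\sB)=n$.
\end{remark}

Casal and Rasga~\cite{CR13} showed that a decidable polite theory is strongly polite if it is universal, or if its finite models can be recognized. Over finite signatures, these are the cases in which the separator is the set of all finite structures, or the set of finite models. Other separators give further results.

\begin{corollary}\label{cor:universal}
Let $\T$ be a polite theory over a finite one-sorted signature, all but finitely many of whose axioms are universal. Then $\T$ is strongly polite. If $\mu$ is polynomially bounded, then $\T$ has a polynomial-time strong witness.
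\end{corollary}
\begin{proof}
Universal sentences pass to substructures. So the finite structures satisfying the finitely many other axioms form a separator, and it is decidable in polynomial time.\qed
\end{proof}

\section{How far the assumptions can be weakened}\label{sec:limits}

Stable infiniteness cannot be dropped from Theorem~\ref{thm:main}. Let $K\subseteq\No$ be c.e.\ and undecidable, and consider the one-element structures in which the nullary predicate $P_n$ is false for all $n\in K$. Their theory is undecidable, although $\mu=1$ and both (a) and (b) hold.

The remaining examples have one sort and one unary function symbol $f$. Following~\cite{PTZ}, we encode sets by lengths of cycles. Let $\cyc_n(x)$ be the formula $f^n(x)=x\wedge\bigwedge_{1\leq m<n}f^m(x)\neq x$. Two operations on a model of $\varphi\in\QF$ preserve $\varphi$ and create no cycle of length greater than $1$:
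\begin{itemize}
\item adding any number of fixed points;
\item \emph{trimming}, that is, keeping only the values of the terms and subterms of $\varphi$ (one element if there are none), and making $a$ a fixed point whenever $f(a)$ was removed. At most $|\varphi|$ elements remain.
\end{itemize}

For $U\subseteq\{2,3,\ldots\}$, let $\T_U$ have the axioms $\forall x.\,\neg\cyc_n(x)$ for $n\in U$. By the two operations, $\T_U$ is smooth and $\mu(\varphi)\leq|\varphi|$. It is universal, so the set of all finite structures is a separator, and Theorem~\ref{thm:sep} gives a polynomial-time strong witness. Also, $\cyc_n(x)\in\Sat(\T_U)$ if and only if $n\notin U$. For undecidable $U$, then, strong witnesses take polynomial time while $\mu$ is not estimable, by Theorem~\ref{thm:main}.

These theories show that in Definition~\ref{def:est}, the number of guesses must be bounded and the error must be computable.

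\begin{proposition}
Let $\ell:\N\to\No$ be computable, non-decreasing and unbounded. There is an undecidable, recursively axiomatizable, strongly polite theory such that:
\begin{enumerate}
\item a terminating algorithm lists at most $\ell(|\varphi|)$ numbers, which include $\mu(\varphi)$ whenever $\varphi$ is satisfiable;
\item for some total computable $g$ and some $h:\N\to\N$, every satisfiable $\varphi$ has $g(\varphi)\leq\mu(\varphi)\leq h(g(\varphi))$.
\end{enumerate}
\end{proposition}
\begin{proof}
Compute $2\leq c_1<c_2<\cdots$ with $\ell(c_i)\geq2^i$, and take $\T_U$ for $U=\{c_i:i\in K\}$.

For the first part, let $c_1,\ldots,c_r$ be the terms that are at most $|\varphi|$. For each $U'\subseteq\{c_1,\ldots,c_r\}$, list the least size of a $\T_{U'}$-model of $\varphi$, if there is one of size at most $|\varphi|$. This gives at most $2^r\leq\ell(|\varphi|)$ numbers. The choice $U'=U\cap\{c_1,\ldots,c_r\}$ gives $\mu(\varphi)$.

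For the second part, let $U_s$ be the finite part of $U$ enumerated in $s$ steps. Let $g(\varphi)$ be the least size of a $\T_{U_{|\varphi|}}$-model of $\varphi$, or $1$ if there is none of size at most $|\varphi|$. Let $h(v)$ be the least $s\geq v$ with $U_s\cap[v]=U\cap[v]$. For $\varphi\in\Sat(\T_U)$ and $v=g(\varphi)$, we have $v\leq\mu(\varphi)$. If $|\varphi|\geq h(v)$, the model found by $g$ is a $\T_U$-model, so $\mu(\varphi)=v\leq h(v)$. Otherwise $\mu(\varphi)\leq|\varphi|<h(v)$.\qed
\end{proof}

Next, Theorem~\ref{thm:main} fails if neither (a) nor (b) is assumed, even for one exact guess. The same example shows that the second assertion of Theorem~\ref{thm:shrink} does not extend to all theories.

\begin{proposition}
Some partially shiny, effectively stably finite theory is neither decidable nor finitely witnessable.
\end{proposition}
\begin{proof}
Take $U$ and $U_s$ as in the previous proof. For $n\geq2$, use the axiom $\forall x.\,\neg\cyc_n(x)$ if $n\notin U$, and the axioms $(\exists x.\,\cyc_n(x))\to\psi_{\geq s+1}$ for all $s$ with $n\notin U_s$. A structure of finite size $s$ is a model exactly when its cycle lengths lie in $U_s\cup\{1\}$.

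Adding fixed points shows smoothness. Trimming, and then adding enough fixed points, gives every satisfiable formula a finite model. With one sort, this implies stable finiteness. Finite models can be recognized, so exhaustive search computes $\mu$ on satisfiable formulas. The theory is thus partially shiny, and effectively stably finite with no use of the oracle. For $n\geq2$, the formula $\cyc_n(x)$ is satisfiable exactly when $n\in U$. So the theory is undecidable, and has no witness by Corollary~\ref{cor:partial}.\qed
\end{proof}

Finally, the separator conditions in Theorem~\ref{thm:sep} do not follow from the others, even when $\mu$ is estimable.

\begin{example}
For $D\subseteq\No$, forbid only the structures that consist of a single cycle with length in $D$. Adding a fixed point turns any structure into a model. So the theory is smooth, and $\mu$ exceeds the minimal size for an uninterpreted $f$ by at most $1$. In particular, $\mu$ is estimable and $\mu(\varphi)\leq|\varphi|+1$. The only separator is the set of finite models.

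If $D$ is undecidable, the theory is not strongly polite (compare the one-sorted example in~\cite{TZB}). If $D$ is decidable but $\{1^n:n\notin D\}\notin\mathrm{NP}$, the theory is shiny by Remark~\ref{rem:shiny}, yet has no polynomial-time strong witness.
\end{example}

\section{Conclusion}\label{sec:conclusion}

The decidability theorem of~\cite{PTZ} survives when exact minimal sizes are replaced by boundedly many rough guesses. Its consequence for strong politeness extends to an equivalence, once the algorithm that finds small sizes may use evidence from a model.

We leave two questions open. Is $\Sat(\T)$ c.e.\ for every stably infinite theory with estimable $\mu$, even when (a) and (b) both fail? And what is the analogue of the polynomial-time criterion of Theorem~\ref{thm:sep} for several sorts?

\appendix

\section{Proof of Theorem~\ref{thm:main}}\label{app:main}

Fix $g_1,\ldots,g_k$ and $h$ as in Definition~\ref{def:est}. By enlarging $h$, we may assume that it is non-decreasing and that $h(m)\geq m$. In this section, ``satisfiable'' means ``in $\Sat(\T)$''.

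For $a\in\No$, let
\[
\varphi^{[a]}=\varphi\wedge\bigwedge_{\sigma\in S}\dist(y^\sigma_1,\ldots,y^\sigma_a),
\]
where the $y^\sigma_i$ are fresh variables of sort $\sigma$. By stable infiniteness, $\varphi^{[a]}$ is satisfiable exactly when $\varphi$ is. In that case $\mu(\varphi^{[a]})$ is at least $a$, and is non-decreasing in $a$.

A \emph{ladder} is a sequence of $k+1$ triples $(\varphi_j,a_j,b_j)$, called \emph{rungs}, with $1\leq a_j\leq b_j$ for all $j$ and $h(b_j)<a_{j+1}$ for $j\leq k$. Its \emph{formula} is
\[
\chi=\bigvee_{j=1}^{k+1}\varphi_j^{[a_j]}.
\]
Rung $j$ is \emph{hit} if, for some $i$, the value $g_i(\chi)$ is defined and the interval $[g_i(\chi),h(g_i(\chi))]$ meets $[a_j,b_j]$. Being hit is a c.e.\ property of the ladder and $j$.

\begin{lemma}\label{lem:ladder}
In any ladder:
\begin{enumerate}
\item some rung is not hit;
\item if $\varphi_1,\ldots,\varphi_{j-1}$ are unsatisfiable, $\varphi_j$ is satisfiable, and $\mu(\varphi_j^{[a_j]})\leq b_j$, then rung $j$ is hit.
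\end{enumerate}
\end{lemma}
\begin{proof}
If $[m,h(m)]$ meets $[a_j,b_j]$, then $m\leq b_j$, so $h(m)\leq h(b_j)<a_l$ for all $l>j$. Hence each of the $k$ guesses hits at most one of the $k+1$ rungs. This proves the first part.

In the second part, the disjuncts of $\chi$ before the $j$th have no $\T$-models. In a $\T$-model of a later disjunct, every sort of $S$ has more than $b_j$ elements. Thus $\chi$ is satisfiable and $\mu(\chi)=\mu(\varphi_j^{[a_j]})\in[a_j,b_j]$. By estimability, $\mu(\chi)$ also lies in some interval $[g_i(\chi),h(g_i(\chi))]$.\qed
\end{proof}

Given formulas $\varphi_1,\ldots,\varphi_{k+1}$ and partial functions $\beta_1,\ldots,\beta_{k+1}$ from $\No$ to $\N$, the recursion
\begin{equation}\label{eq:ladder}
a_1=1,\qquad b_j=\max(a_j,\beta_j(a_j)),\qquad a_{j+1}=h(b_j)+1
\end{equation}
produces a ladder, provided that all the values $\beta_j(a_j)$ are defined.

\subsection*{Case (a)}

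Let $b$ be a computable bound on $\mu$. To any sequence $\varphi_1,\ldots,\varphi_{k+1}$, associate the ladder given by~(\ref{eq:ladder}) with $\beta_j(a)=b(\varphi_j^{[a]})$. It can be computed from the sequence. By Lemma~\ref{lem:ladder}, if $\varphi_j$ is the first satisfiable formula in the sequence, then rung $j$ is hit.

Put $N=2^k$, and let $\psi_1,\ldots,\psi_N\in\QF$ be given. Call $I\subseteq[N]$ \emph{plausible} if the following holds for all $(i_1,\ldots,i_{k+1})\in[N]^{k+1}$ and $j\in[k+1]$:
\begin{quote}
if $i_1,\ldots,i_{j-1}\notin I$ and $i_j\in I$, then rung $j$ of the ladder associated with $\psi_{i_1},\ldots,\psi_{i_{k+1}}$ is hit.
\end{quote}
This is a finite conjunction of c.e.\ conditions. So, uniformly in $\psi_1,\ldots,\psi_N$, we can enumerate
\[
E=\{|I| : I\text{ is plausible}\}\subseteq\{0,\ldots,N\}.
\]
The set $\{i:\psi_i\in\Sat(\T)\}$ is plausible, so its cardinality is in $E$.

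We claim that $E$ omits one of $1,2,4,\ldots,2^k$. Otherwise there are plausible sets $I_1,\ldots,I_{k+1}$ with $|I_j|=2^{k+1-j}$. Since $|I_j|>\sum_{l>j}|I_l|$, we can choose
\[
i_j\in I_j\setminus\bigcup_{l>j}I_l\qquad(j\in[k+1]).
\]
For every $j$ we then have $i_1,\ldots,i_{j-1}\notin I_j$ and $i_j\in I_j$. As $I_j$ is plausible, rung $j$ of the ladder associated with $\psi_{i_1},\ldots,\psi_{i_{k+1}}$ is hit. So all rungs of this ladder are hit, contradicting Lemma~\ref{lem:ladder}.

Thus $E$ is a proper subset of $\{0,\ldots,N\}$, and $\Sat(\T)$ is decidable by Theorem~\ref{thm:kummer}.

\subsection*{Case (b)}

We no longer have a bound with which to space the rungs. However, each satisfiable formula has a bound of its own.

\begin{lemma}\label{lem:bound}
For each satisfiable $\varphi$ there is a total computable $\beta$ with $\mu(\varphi^{[a]})\leq\beta(a)$ for all $a\in\No$.
\end{lemma}
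\begin{proof}
Let $c(a)$ be the number of $i\in[k]$ for which $g_i(\varphi^{[a]})$ is defined. Let $r\geq1$ be the largest value that $c$ takes infinitely often, and choose $a_0$ with $c(a)\leq r$ for all $a\geq a_0$. The numbers $r$ and $a_0$ are built into the following algorithm.

On input $a$, run the computations $g_i(\varphi^{[a']})$ in parallel for all $i$ and all $a'\geq\max(a,a_0)$, until $r$ of them have halted for the same $a'$. This must happen, and no further computation for that $a'$ can halt. Return the largest of the $r$ values $h(g_i(\varphi^{[a']}))$. It is at least $\mu(\varphi^{[a']})\geq\mu(\varphi^{[a]})$.\qed
\end{proof}

Suppose that $\Unsat(\T)$ is c.e.\ and $\T$ is undecidable, so that $\Sat(\T)$ is not c.e. Consider pairs $p=(\varphi,e)$, where $e$ is a program for a partial function from $\No$ to $\N$. Call $p$ \emph{void} if $\varphi$ is unsatisfiable. Call it \emph{good} if $\varphi$ is satisfiable and $e$ computes a bound for $\varphi$ as in Lemma~\ref{lem:bound}. The void pairs form a c.e.\ set. Moreover:
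\begin{description}
\item[$(\dagger)$] Every c.e.\ set of pairs that contains all good pairs contains a void pair.
\end{description}
Otherwise, by Lemma~\ref{lem:bound}, its projection to the first coordinate would be exactly $\Sat(\T)$, which is not c.e.

A sequence of $k+1$ pairs is \emph{$j$-successful} if the recursion~(\ref{eq:ladder}), run with its formulas and programs, terminates, and the first $j$ rungs of the resulting ladder are hit. This is a c.e.\ property. We prove the following by induction on $j=0,\ldots,k+1$:
\begin{description}
\item[$(H_j)$] For all good $p_{j+1},\ldots,p_{k+1}$ there are void $p_1,\ldots,p_j$ such that $(p_1,\ldots,p_{k+1})$ is $j$-successful.
\end{description}
The programs in good pairs are total, which gives $(H_0)$. Assume $(H_{j-1})$, and fix good $p_{j+1},\ldots,p_{k+1}$. Let $Q$ be the set of pairs $p$ for which there are void $p_1,\ldots,p_{j-1}$ such that
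\[
(p_1,\ldots,p_{j-1},p,p_{j+1},\ldots,p_{k+1})
\]
is $j$-successful. Then $Q$ is c.e.

Let $p=(\varphi,e)$ be good. By $(H_{j-1})$, some void $p_1,\ldots,p_{j-1}$ make the displayed sequence $(j-1)$-successful. In its ladder the first $j-1$ formulas are unsatisfiable, and $\mu(\varphi^{[a_j]})\leq b_j$ because $p$ is good. By Lemma~\ref{lem:ladder}, rung $j$ is hit too, so $p\in Q$. Thus $Q$ contains all good pairs. By $(\dagger)$ it contains a void pair, which proves $(H_j)$.

Now $(H_{k+1})$ gives a ladder all of whose rungs are hit, contradicting Lemma~\ref{lem:ladder}. This finishes case~(b).

\medskip
It remains to check the last sentence of the theorem. If the $g_i$ are total, then $\max_i h(g_i(\varphi))$ bounds $\mu(\varphi)$. If $\wit$ is a witness, then $|\vars(\wit(\varphi))|$ bounds $\mu(\varphi)$. If $\T$ is recursively axiomatizable, then $\Unsat(\T)$ is c.e.\ by the completeness theorem.\qed

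\section{Proof of Theorem~\ref{thm:shrink}}\label{app:shrink}

We begin with two routine consequences of smoothness.

\begin{lemma}\label{lem:pad}
Let $\T$ be smooth and $\chi\in\QF$. Let $\delta$ be an arrangement of $V\supseteq\vars_S(\chi)$, and let $\alpha$ be its restriction to $\vars_S(\chi)$. If $\chi\wedge\alpha$ has a $\T$-model of size at most $\#\delta$, then $\chi\wedge\delta$ has a $\T$-model of size $\#\delta$.
\end{lemma}
\begin{proof}
By smoothness, $\chi\wedge\alpha$ has a $\T$-model of size exactly $\#\delta$. Its assignment injects the $\delta$-classes that meet $\vars_S(\chi)$ into the domains. In each sort of $S$, extend this injection to a bijection from all $\delta$-classes onto the domain. Reassign the variables of $V\setminus\vars_S(\chi)$ accordingly.\qed
\end{proof}

Call $\chi\in\QF$ \emph{tight} if, for every arrangement $\alpha$ of $\vars_S(\chi)$ with $\chi\wedge\alpha\in\Sat(\T)$, the formula $\chi\wedge\alpha$ has a $\T$-model of size $\#\alpha$.

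\begin{lemma}\label{lem:tight}
Let $\T$ be smooth. A computable map $\wit$ that satisfies (W1) and has only tight values is a strong witness.
\end{lemma}
\begin{proof}
Let $\chi=\wit(\varphi)$, let $\delta$ be an arrangement of $V$, and let $\A$ be a $\T$-model of $\chi\wedge\delta$. Let $\delta'$ and $\alpha$ be the arrangements of $V\cup\vars_S(\chi)$ and of $\vars_S(\chi)$ that hold in $\A$. By tightness, $\chi\wedge\alpha$ has a $\T$-model of size $\#\alpha\leq\#\delta'$. By Lemma~\ref{lem:pad}, $\chi\wedge\delta'$ has a $\T$-model of size $\#\delta'$. This model satisfies $\delta$, and the values of $V\cup\vars_S(\chi)$ exhaust its sorts in $S$.\qed
\end{proof}

The theorem follows from the next four implications.

\paragraph{From a strong witness to a shrinking table.}
Let $L(\varphi)$ consist of the pairs $(\wit(\varphi)\wedge\delta,\#\delta)$, where $\delta$ is an arrangement of $\vars_S(\wit(\varphi))$ with $\#\delta\in(\No)^S$. If $\wit(\varphi)\wedge\delta\in\Sat(\T)$, then (W2) gives it a $\T$-model of size $\#\delta$, which satisfies $\varphi$ by (W1). This is (T1).

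For (T2), let $\A$ be a $\T$-model of $\varphi$. By (W1), after a reassignment it satisfies $\wit(\varphi)\wedge\delta$ for some arrangement $\delta$ of $\vars_S(\wit(\varphi))$. Then $\#\delta\leq\size(\A)$. By (W2), $\#\delta$ is the size of an interpretation, so its entries are positive.

\paragraph{From a shrinking table to a strong witness, for smooth $\T$.}
Given $\varphi$, let $X=\vars_S(\varphi)$, and compute $L(\varphi\wedge\alpha)$ for all arrangements $\alpha$ of $X$. Rename the variables of the formulas $\theta$ in these lists so that none occurs in $\varphi$. This does not affect (T1) or (T2). Choose $c\geq1$ that bounds $|\vars(\theta)|$ and all entries of $\bn$, for all pairs $(\theta,\bn)$ in the lists. Let $W$ consist of $X$ and $2c$ fresh variables of each sort in $S$.

Let $\theta^W$ be the disjunction of all formulas obtained from $\theta$ by a sort-preserving substitution of variables of $W$ for those of $\vars_S(\theta)$. Let $\gamma_\bn$ be a Boolean combination of equalities saying that, for each $\sigma\in S$, the variables of sort $\sigma$ in $W$ take at least $\bn(\sigma)$ values. Define
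\[
\wit(\varphi)=\varphi\wedge\bigwedge_{w\in W}w=w\wedge\bigvee_{\alpha}\ \bigvee_{(\theta,\bn)\in L(\varphi\wedge\alpha)}\bigl(\alpha\wedge\gamma_\bn\wedge\theta^W\bigr).
\]
This map is computable, and $\vars_S(\wit(\varphi))=W$.

We check (W1). Clearly $\wit(\varphi)$ implies $\varphi$. Conversely, a $\T$-model $\A$ of $\varphi$ satisfies some $\alpha$. Take $(\theta,\bn)\in L(\varphi\wedge\alpha)$ from (T2), and a tuple in $\A$ that satisfies $\theta$. In each sort $\sigma\in S$, use $c$ of the fresh variables to cover $\bn(\sigma)$ distinct elements, and the other $c$ to cover the members of the tuple of that sort. Give the variables of $\theta$ with sorts outside $S$ their values from the tuple. Now $\wit(\varphi)$ holds, and no variable of $\varphi$ has been changed.

We check tightness. Let $\delta$ be an arrangement of $W$, and let $\A$ be a $\T$-model of $\wit(\varphi)\wedge\delta$. Some disjunct $\alpha\wedge\gamma_\bn\wedge\theta^W$ holds in $\A$. Hence $\alpha$ is the restriction of $\delta$ to $X$, we have $\bn\leq\#\delta$, and $\theta\in\Sat(\T)$. By (T1), $\varphi\wedge\alpha$ has a $\T$-model of size $\bn$. By Lemma~\ref{lem:pad}, $\varphi\wedge\delta$ has a $\T$-model $\B$ of size $\#\delta$.

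The model $\B$ need not satisfy the same disjunct as $\A$, so we apply (T2) to $\B$ and $\varphi\wedge\alpha$. This gives $(\eta,\mathbf{m})\in L(\varphi\wedge\alpha)$ with $\mathbf{m}\leq\#\delta$ such that $\B$ satisfies the existential closure of $\eta$. In $\B$, every element of a sort in $S$ is the value of a variable of $W$. So $\gamma_{\mathbf{m}}$ holds, and $\eta^W$ holds after we reassign the variables of $\eta$ with sorts outside $S$. These variables do not occur in $\varphi\wedge\delta$. We obtain a $\T$-model of $\wit(\varphi)\wedge\delta$ of size $\#\delta$. By Lemma~\ref{lem:tight}, $\wit$ is a strong witness.

\paragraph{From a shrinking table to effective stable finiteness.}
Search for a pair $(\theta,\bn)\in L(\varphi)$, an instance of $\theta$ obtained by substituting variables for variables, and $\bn(\sigma)$ variables of each sort $\sigma\in S$. Stop when the oracle confirms the instance and the distinctness of the chosen variables in each sort, and return $\bn$. On a named $\T$-model of $\varphi$, the search ends by (T2). The answer is correct by (T1) and the distinctness test.

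\paragraph{From effective stable finiteness to a shrinking table, for recursively axiomatizable $\T$.}
This is a compactness argument in the style of Nerode's theorem on truth-table reductions (see~\cite{Rogers}). Note that a countable interpretation can be made named without changing the values of any given finite set of variables.

Fix $\varphi$. A \emph{run} $\rho$ is a halting computation of the oracle algorithm on $\varphi$, under any sequence of answers, whose output $\bn_\rho$ lies in $(\No)^S$. Runs can be enumerated uniformly in $\varphi$. Let $\theta_\rho$ be the conjunction of $\varphi$, the queries answered positively, and the negations of those answered negatively. Let $\varepsilon_\rho$ be the conjunction of the existential closure of $\theta_\rho$ with the sentences $\psi^\sigma_{\geq\bn_\rho(\sigma)}$ for $\sigma\in S$.

The set $\ax(\T)\cup\{\varphi\}\cup\{\neg\varepsilon_\rho:\rho\text{ is a run}\}$ is unsatisfiable. Otherwise it has a countable model, hence a named one. The algorithm's computation on that model is a run $\rho$ for which $\varepsilon_\rho$ holds there, a contradiction. By compactness there is a finite set $F$ of runs with
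\[
\ax(\T)\vDash\varphi\to\bigvee_{\rho\in F}\varepsilon_\rho.
\]
The consequences of $\ax(\T)$ are c.e., so we can find such an $F$ effectively. Put $L(\varphi)=\{(\theta_\rho,\bn_\rho):\rho\in F\}$. The displayed implication is (T2).

For (T1), suppose $\theta_\rho\in\Sat(\T)$. Then $\theta_\rho$ has a named $\T$-model. This is a $\T$-model of $\varphi$ on which the algorithm performs the run $\rho$. So $\bn_\rho$ is the size of a $\T$-model of $\varphi$.\qed

\section{Proof of Theorem~\ref{thm:sep}}\label{app:sep}

We prove the two parts together.

\paragraph{From a strong witness to a separator.}
Let $\wit$ be a strong witness. Then $|\vars(\wit(\varphi))|$ bounds $\mu(\varphi)$, and this bound is polynomial if $\wit$ runs in polynomial time.

Let $C$ consist of the structures $\sB$ on $[n]$, for all $n$, in which the assignment $x_i\mapsto i$ extends to one satisfying $\wit(\Delta_\sB)$. This set is decidable. If $\wit$ runs in polynomial time, it is in NP, since we can guess the extension and evaluate the formula. By (W1), every finite model of $\T$ is in $C$.

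Conversely, suppose that $\sB\in C$ has $n$ elements and embeds in a model of $\T$. Embeddings preserve quantifier-free formulas. Composing the satisfying assignment with the embedding therefore gives a $\T$-model of $\wit(\Delta_\sB)\wedge\delta$, where $\delta$ is an arrangement of $\{x_1,\ldots,x_n\}\cup\vars(\wit(\Delta_\sB))$ with exactly $n$ classes. By (W2), this formula has a $\T$-model with $n$ elements. That model satisfies $\Delta_\sB$ by (W1), so it is isomorphic to $\sB$. Hence $\sB$ is a model of $\T$, and $C$ is a separator.

\paragraph{From a separator to a strong witness.}
Let $C$ be a separator. For each $n$ we use a propositional formula $\Gamma_n(\bar p,\bar z)$. The variables $\bar p$ stand for the facts that encode a structure on $[n]$, and a structure belongs to $C$ exactly when its values for $\bar p$ extend to a satisfying assignment of $\Gamma_n$.

If $C$ is decidable, we compute $\Gamma_n$ as a disjunction over the members of $C$ of size $n$, with $\bar z$ empty. If $C\in\mathrm{NP}$, the Cook--Levin construction~\cite{Cook} produces $\Gamma_n$ in time polynomial in $n$. For $n=1$ we always use the first form, so $\Gamma_1$ has no auxiliary variables.

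Given $\varphi$, compute $b\geq\max(1,|\vars(\varphi)|)$ such that $\mu(\varphi\wedge\alpha)\leq b$ for every arrangement $\alpha$ of $\vars(\varphi)$ with $\varphi\wedge\alpha\in\Sat(\T)$. In the first part of the theorem, take a maximum over all $\alpha$. In the second, $|\varphi\wedge\alpha|$ is polynomial in $|\varphi|$, so $b$ can be a fixed polynomial in $|\varphi|$ and no arrangement has to be listed.

Take fresh variables $w_1,\ldots,w_b$. Regard the auxiliary variables of $\Gamma_1,\ldots,\Gamma_{b-1}$ as a set $Z$ of further fresh first-order variables. Let $V=\vars(\varphi)\cup Z\cup\{w_1,\ldots,w_b\}$. Obtain $\Gamma_n^*$ from $\Gamma_n$ by these replacements:
\begin{itemize}
\item the variable for $P(i_1,\ldots,i_r)$ becomes $P(w_{i_1},\ldots,w_{i_r})$;
\item the variable for $f(i_1,\ldots,i_r)=j$ becomes $f(w_{i_1},\ldots,w_{i_r})=w_j$;
\item each auxiliary variable $z$ becomes $z=w_1$.
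\end{itemize}
For $1\leq n<b$, with $f$ ranging over all function symbols (including constants) and $r$ denoting the arity of $f$, define
\begin{align*}
\mathit{closed}_n&=\bigwedge_f\ \bigwedge_{i_1,\ldots,i_r\in[n]}\ \bigvee_{j\in[n]}f(w_{i_1},\ldots,w_{i_r})=w_j,\\
\mathit{small}_n&=\dist(w_1,\ldots,w_n)\wedge\bigwedge_{n<i\leq b}w_i=w_1\wedge\mathit{closed}_n\wedge\Gamma_n^*.
\end{align*}
Finally, let
\[
\wit(\varphi)=\varphi\wedge\Bigl(\bigwedge_{v\in V}\bigvee_{i\in[b]}v=w_i\Bigr)\wedge\Bigl(\dist(w_1,\ldots,w_b)\vee\bigvee_{1\leq n<b}\mathit{small}_n\Bigr).
\]
This map is computable. Under the hypotheses of the second part it runs in polynomial time, because the signature is fixed and finite.

We check (W1). Clearly $\wit(\varphi)$ implies $\varphi$. Conversely, let $\A$ be a $\T$-model of $\varphi$.
\begin{itemize}
\item Suppose $\A$ has at least $b$ elements. Give $w_1,\ldots,w_b$ distinct values that include those of $\vars(\varphi)$, and give every $z\in Z$ the value of $w_1$.
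\item Suppose $\A$ has $n<b$ elements. Let $w_1,\ldots,w_n$ enumerate them, and give the other $w_i$ the value of $w_1$. The corresponding structure on $[n]$ is a model of $\T$, so it lies in $C$. Choose values for $\bar z$ that satisfy $\Gamma_n$ with it. Give the false auxiliary variables of $\Gamma_n$ the value of $w_2$, and all other variables of $Z$ the value of $w_1$. There are no variables of the former kind when $n=1$. Then $\mathit{small}_n$ holds.
\end{itemize}
In both cases $\wit(\varphi)$ holds, and the variables of $\varphi$ are unchanged.

We check tightness. Let $\delta$ be an arrangement of $V=\vars(\wit(\varphi))$, and let $\A$ be a $\T$-model of $\wit(\varphi)\wedge\delta$.
\begin{itemize}
\item Suppose $\A\vDash\dist(w_1,\ldots,w_b)$. Then $\#\delta=b$, and $\varphi\wedge\delta$ implies $\wit(\varphi)$. By the choice of $b$ and Lemma~\ref{lem:pad}, $\varphi\wedge\delta$ has a $\T$-model of size $b$.
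\item Suppose $\A\vDash\mathit{small}_n$. Then $\#\delta=n$, and the values of $w_1,\ldots,w_n$ form a substructure that contains the values of all of $V$. Since $\Gamma_n^*$ holds, the copy of this substructure on $[n]$ lies in $C$. It embeds in a model of $\T$ and $C$ is a separator, so it is a model of $\T$. With the same values for $V$, the substructure satisfies the quantifier-free formula $\wit(\varphi)\wedge\delta$.
\end{itemize}
Thus $\wit(\varphi)$ is tight, and $\wit$ is a strong witness by Lemma~\ref{lem:tight}.\qed

\end{document}
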